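\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ho}{Ho}

\newcommand{\class}[1]{\mathcal{#1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\GI}{\mathcal{GI}_{\mathcal{B}}}
\newcommand{\exI}{\mathrm{ex}\mathcal{I}_{\mathcal{B}}}
\newcommand{\Ch}{\mathrm{Ch}(\mathcal{G})}
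\newcommand{\leftperp}[1]{{}^{\perp}#1}

\begin{document}

\title{Bounded products and Gorenstein injective envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cG$ be a Grothendieck category and let $\cB=\cS^\perp$ for a set of objects $\cS$. Estrada and Gillespie proved that the Gorenstein $\cB$-injective objects form the right half of a complete cotorsion pair exactly when $\cG$ has $\cB$-Tate trivial generators, and that this pair is then perfect and cogenerated by a set. We give a short, direct proof. A cogenerating set is written down in $\cG$ itself. It works because a coproduct of injectives embeds in an injective with a quotient filtered by reduced products of boundedly many of the summands. Covers and envelopes are then obtained from a single ordinary injective envelope. The proof needs no purity, no deconstructibility theorem, and no cotorsion pair of chain complexes. We also deduce all of the model categorical assertions of the theorem.
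\end{abstract}

\maketitle

\section{Introduction}

Let $\cG$ be a Grothendieck category. The \emph{Gorenstein injective} objects of $\cG$ are the cycles of those exact complexes of injectives that stay exact under $\Hom(I,-)$ for every injective $I$. Since $\cG$ has injective envelopes, one would like it to have Gorenstein injective envelopes too. Krause~\cite[Thm.~7.12]{krause-stable} obtained special preenvelopes when $\cG$ is locally noetherian with compactly generated derived category, and \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite{saroch-stovicek} obtained envelopes for modules over any ring. Arbitrary Grothendieck categories were treated recently by Estrada and Gillespie~\cite{EG}. The purpose of this paper is to give a simpler proof of their theorem.

To state it, fix a set of objects $\cS$ and put $\cB=\cS^\perp$. Write $\exI$ for the class of exact complexes of injectives $X$ such that $\Hom(B,X)$ is exact for every $B\in\cB$. The objects $Z_0X$ with $X\in\exI$ are called \emph{Gorenstein $\cB$-injective}, and they form the class $\GI$. The objects of $\cW:=\leftperp{\GI}$ are called \emph{$\cB$-Tate trivial}.

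\begin{theorem*}[{\cite[Thm.~5.5 and Cor.~6.3]{EG}}]
The pair $(\cW,\GI)$ is a complete cotorsion pair if and only if $\cG$ has a set $\class{U}$ of $\cB$-Tate trivial generators. When it does, the following hold.
\begin{enumerate}
\item The cotorsion pair is injective, cogenerated by a set, and perfect.
\item $\mathfrak{M}=(All,\cW,\GI)$ is a cofibrantly generated injective model structure, and $\Ho(\mathfrak{M})$ is well generated. The kernel of $\gamma\colon\cG\to\Ho(\mathfrak{M})$ contains $\class{U}$ and $\cB$ and is closed under direct limits.
\item Every injective model structure $(All,\cV,\cF)$ with $\cB\subseteq\cV$ satisfies $\cF\subseteq\GI$ and $\cW\subseteq\cV$.
\item $(All,\leftperp{\exI},\exI)$ is a cofibrantly generated injective model structure on $\Ch$, and $S^0\colon\cG\to\Ch$ is a left Quillen equivalence from $\mathfrak{M}$ to it.
\end{enumerate}
All of this applies whenever $\cG$ has a set of generators of finite projective dimension.
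\end{theorem*}

The proof in~\cite{EG} has four stages. First, $\cB$ is shown to be an accessible category, using the theory of $\lambda$-pure subobjects. Next a model structure on $\Ch$ is built, following Bravo, Gillespie and Hovey~\cite{BGH}. (The proof for modules in~\cite{saroch-stovicek} also goes through a cotorsion pair of complexes.) One then descends to $\cG$ by \v{S}\v{t}ov\'{\i}\v{c}ek's theorem that the summands of a deconstructible class form a deconstructible class, which rests on the Hill lemma~\cite{stovicek-hill}. Finally, minimal approximations come from the transfinite arguments of Enochs and Xu.

We work in $\cG$ instead. Suppose $\cT\subseteq\cW$ is a set and we wish to prove that an object $N\in\cT^\perp$ lies in $\GI$. The difficulty is the left half of the complex: we need a map from one injective to $N$ through which all maps $T\to N$ with $T\in\cT$ factor. If $\cT$ is closed under cosyzygies, then each such map factors through an injective $E_i$, so all of them factor through $\bigoplus E_i\to N$. In the locally noetherian case this coproduct is injective. This is how Enochs~\cite{enochs} constructed injective precovers; see~\cite[\S3.3]{HLZ} for its use in building complete resolutions.

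In general we enlarge $\bigoplus E_i$ to the part of $\prod E_i$ with supports of size at most $\kappa$, where $\kappa$ depends only on a generator. That such bounded products are injective is known for modules; see Dauns~\cite{dauns} and Bergman~\cite{bergman}. Our key observation, Proposition~\ref{prop-bounded}, is that the quotient by $\bigoplus E_i$ is filtered by reduced products of at most $\kappa$ of the $E_i$. These are Tate trivial and range over a set independent of $N$. So we put them into $\cT$, and the map to $N$ extends.

This replaces both the passage through $\Ch$ and the deconstructibility theorem. The other two stages also become elementary. In place of the accessibility of $\cB$ we use an immediate consequence of the small object argument (Corollary~\ref{cor-test}), and perfectness follows by splitting off one injective summand (Proposition~\ref{prop-perfect}). We do keep an important idea of~\cite{EG}: because of closure under direct limits, $\cB$-acyclicity can be tested on a set. No result of~\cite{EG} is used, and the known lemmas that we need beyond the standard facts below are proved, with their sources indicated. Model categories appear only in Section~\ref{sec-model}, where (2)--(4) are deduced from (1).

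\subsubsection*{Notation, Terminology, and Preliminaries}
Orthogonal classes are taken with respect to $\Ext^1$. A cotorsion pair $(\cV,\cF)$ is \emph{cogenerated by a set} if $\cF=\cT^\perp$ for a set $\cT$. It is \emph{complete} if each $M$ has a \emph{special preenvelope} $0\to M\to F\to V\to0$ and a \emph{special precover} $0\to F'\to V'\to M\to0$, with $V,V'\in\cV$ and $F,F'\in\cF$. In this case $\cV$ contains a generator, namely a special precover of any generator. Such a preenvelope is an \emph{envelope} if each endomorphism of $F$ under $M$ is invertible; \emph{covers} are dual. The pair is \emph{perfect} if envelopes and covers always exist. A class is \emph{thick} if it is closed under summands and has the two out of three property for short exact sequences. A complete cotorsion pair is \emph{injective} if $\cV$ is thick and $\cV\cap\cF$ is the class of injective objects.

Differentials lower degree. The complex $S^n(M)$ is $M$ placed in degree $n$, and $D^n(M)$ is $M\xrightarrow{1}M$ in degrees $n$ and $n-1$. We write $E(M)$ for an injective envelope of $M$. An object is \emph{filtered} by a class if it is the union of a continuous well-ordered chain of subobjects, starting at $0$, whose successive quotients are in the class. Besides exactness of direct limits (AB5), we use four standard facts.
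\begin{itemize}
\item \emph{Baer's criterion}~\cite[Prop.~V.2.9]{stenstrom}. If $U$ is a generator and every map from a subobject of $U$ to $E$ extends to $U$, then $E$ is injective.
\item \emph{Eklof's lemma}~\cite[Cor.~9.4]{gillespie-book}. An object filtered by $\leftperp{N}$ is in $\leftperp{N}$. In particular, $\leftperp{N}$ is closed under coproducts.
\item \emph{Reduction to chains}~\cite[1.6, 1.7]{AR}. A class closed under colimits of well-ordered chains is closed under direct limits.
\item \emph{Local presentability}~\cite[Prop.~3.10]{beke}, \cite[Ch.~1]{AR}. An object $P$ is $\lambda$-presentable if $\Hom(P,-)$ preserves $\lambda$-direct limits. Each object is $\lambda$-presentable for all large regular $\lambda$. For all large regular $\lambda$, the $\lambda$-presentable objects have a set of representatives $\class{P}_\lambda$, and every object is a $\lambda$-direct limit of objects of $\class{P}_\lambda$.
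\end{itemize}

\section{Syzygies and right cotorsion classes}\label{sec-small}

In this section and the next, $\cG$ is a Grothendieck category with a fixed generator $U$. Here we recall the small object argument of Eklof and Trlifaj~\cite{eklof-trlifaj}, using the generating monomorphisms of Saor\'{\i}n and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite{saorin-stovicek}. That the construction preserves $\lambda$-direct limits is familiar from homotopy theory; see Dugger~\cite[\S7]{dugger}.

\begin{definition}
A \emph{presentation} of an object $T$ is a short exact sequence
\[0\to K\to U^{(I)}\to T\to0\]
in which $I$ is a subset of $\Hom(U,T)$ and the epimorphism is the evaluation map. We call $K$ a \emph{syzygy} of $T$. Note that $T$ has only a set of presentations.
\end{definition}

\begin{lemma}\label{lemma-syzygy}
Let $n\geq1$. Each $\xi\in\Ext^n(T,N)$ is in the image of the connecting map $\Ext^{n-1}(K,N)\to\Ext^n(T,N)$ of some presentation of $T$.
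\end{lemma}

\begin{proof}
Represent $\xi$ by a Yoneda extension ending in an epimorphism $q\colon Y\to T$, so that $q^*\xi=0$. Let $I$ be the set of maps $U\to T$ that factor through $q$. The evaluation $p\colon U^{(I)}\to T$ is epic because $U$ generates $Y$, and it factors through $q$. Hence $p^*\xi=0$, and the long exact sequence gives the claim.
\end{proof}

\begin{proposition}\label{prop-small}
Let $\cS$ be a set of objects. For every large regular $\lambda$ there are a functor $R\colon\cG\to\cG$ preserving $\lambda$-direct limits and a natural monomorphism $M\to RM$ with $RM\in\cS^\perp$ and $RM/M\in\leftperp{(\cS^\perp)}$. If $U\in\leftperp{(\cS^\perp)}$, then the cotorsion pair $(\leftperp{(\cS^\perp)},\cS^\perp)$ is complete.
\end{proposition}

\begin{proof}
Let $\{K_j\to P_j\}$ be the set of monomorphisms in the presentations of objects of $\cS$, and let all $K_j$ be $\lambda$-presentable. Define $R_1M$ as the pushout of
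\[M\longleftarrow\bigoplus_jK_j^{(\Hom(K_j,M))}\longrightarrow\bigoplus_jP_j^{(\Hom(K_j,M))},\]
where the left map is evaluation. The three terms preserve $\lambda$-direct limits as functors of $M$, so $R_1$ does too. The map $M\to R_1M$ is monic, and its cokernel is a coproduct of objects of $\cS$. Put $R_0=\mathrm{id}$ and $R_{\alpha+1}=R_1R_\alpha$, take colimits at limit ordinals, and let $R=R_\lambda$. Then $R$ preserves $\lambda$-direct limits, and $RM/M\in\leftperp{(\cS^\perp)}$ by Eklof's lemma. Any map $K_j\to RM$ factors through some $R_\alpha M$ with $\alpha<\lambda$, and so extends to $P_j$. Thus $RM\in\cS^\perp$ by Lemma~\ref{lemma-syzygy} with $n=1$.

For the last claim, take $0\to K\to U^{(I)}\to M\to0$ and push out along $K\to RK$. In the resulting sequence $0\to RK\to A\to M\to0$, the object $A$ is an extension of $RK/K$ by $U^{(I)}$. So this is a special precover.
\end{proof}

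The next statement is our substitute for the accessibility theorem~\cite[Thm.~2.5]{EG}. It is weaker, since it allows summands, and that is what makes it easy.

\begin{corollary}\label{cor-test}
Let $\cB=\cS^\perp$ for a set $\cS$. There is a set $\cB_0\subseteq\cB$ such that each $B\in\cB$ is a summand of a direct limit of objects of $\cB_0$.
\end{corollary}

\begin{proof}
Take $\lambda$ large and $\cB_0=\{RP\mid P\in\class{P}_\lambda\}$. Write $B$ as a $\lambda$-direct limit of objects $P_i\in\class{P}_\lambda$. The monomorphism $B\to RB=\varinjlim RP_i$ splits because its cokernel is in $\leftperp{\cB}$.
\end{proof}

\section{Exact complexes and bounded products of injectives}\label{sec-bounded}

We first record two known lemmas on exact complexes of injectives, and then prove the key proposition.

\begin{notation}
For an exact complex of injectives $X$, let $\cW_X$ be the class of objects $M$ such that $\Hom(M,X)$ is exact. The sequences $0\to Z_nX\to X_n\to Z_{n-1}X\to0$ give $\Ext^1(M,Z_nX)\cong H_{n-1}\Hom(M,X)$. Therefore
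\begin{equation}\label{eq-WX}\tag{$\dagger$}
\cW_X=\leftperp{\{Z_nX\mid n\in\mathbb{Z}\}}.
\end{equation}
\end{notation}

The first lemma is a case of Gillespie's~\cite[Prop.~3.2]{gillespie-ding}; for the filtration in its proof, compare also~\cite{positselski-stovicek}.

\begin{lemma}\label{lemma-limits}
The class $\cW_X$ is thick and is closed under coproducts and direct limits.
\end{lemma}

\begin{proof}
Thickness holds because $\Hom(-,X)$ is an exact functor. By~\eqref{eq-WX} and Eklof's lemma, $\cW_X$ is closed under filtrations and coproducts. It remains to treat a chain $(M_\alpha)_{\alpha<\delta}$ in $\cW_X$. For $\beta\leq\delta$ consider the canonical sequence
\[0\to K_\beta\to\bigoplus_{\alpha<\beta}M_\alpha\to L_\beta\to0,\qquad L_\beta=\varinjlim_{\alpha<\beta}M_\alpha.\]
By AB5 the $K_\beta$ form a continuous chain of subobjects of $K_\delta$, and $K_0=0$. As $L_{\beta+1}=M_\beta$, forgetting the last coordinate gives an isomorphism $K_{\beta+1}\cong\bigoplus_{\alpha<\beta}M_\alpha$ which is the identity on $K_\beta$. Thus $K_{\beta+1}/K_\beta\cong L_\beta$. So if $L_\alpha\in\cW_X$ for all $\alpha<\beta$, then $K_\beta\in\cW_X$, and hence $L_\beta\in\cW_X$ by thickness. By induction, $L_\delta\in\cW_X$.
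\end{proof}

The second is the usual splicing argument, as in~\cite[Thm.~5.2]{gillespie-recollement}.

\begin{lemma}\label{lemma-splice}
Let $\cT$ be a class closed under syzygies. Suppose that for each $N\in\cT^\perp$ there is an exact sequence $0\to N'\to E\to N\to0$ with $E$ injective and $N'\in\cT^\perp$. Then each $N\in\cT^\perp$ is $Z_0X$ for an exact complex of injectives $X$ with $\cT\subseteq\cW_X$.
\end{lemma}

\begin{proof}
For $T\in\cT$ and $N\in\cT^\perp$, Lemma~\ref{lemma-syzygy} gives $\Ext^1(T,E(N)/N)\cong\Ext^2(T,N)=0$. So $N$ has an injective coresolution with all cycles in $\cT^\perp$. Iterating the hypothesis gives a left resolution by injectives with all cycles in $\cT^\perp$. Splice the two and apply~\eqref{eq-WX}.
\end{proof}

\subsection{Bounded products}
Fix an infinite cardinal $\kappa$ such that $U$ has at most $\kappa$ subobjects. Given a family $(E_i)_{i\in I}$ and a subset $J\subseteq I$, regard $E_J:=\prod_{i\in J}E_i$ as a summand of $E_I$. Then $E_J+E_{J'}=E_{J\cup J'}$ and $E_J\cap E_{J'}=E_{J\cap J'}$.

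\begin{definition}
An \emph{ideal} on $I$ is a nonempty family $\mathfrak{a}$ of subsets of $I$ that is closed under subsets and finite unions. We write $E_{\mathfrak{a}}$ for the directed union $\sum_{J\in\mathfrak{a}}E_J$, and call $E_I/E_{\mathfrak{a}}$ a \emph{reduced product} of the family $(E_i)_{i\in I}$.
\end{definition}

\begin{proposition}\label{prop-bounded}
For any family of injectives $(E_i)_{i\in I}$ there is an exact sequence
\[0\to\bigoplus_{i\in I}E_i\to E\to Q\to0\]
in which $E$ is injective and $Q$ is filtered by reduced products of subfamilies $(E_i)_{i\in J}$ with $|J|\leq\kappa$.
\end{proposition}

\begin{proof}
Let $\mathfrak{b}$ be the ideal of subsets of $I$ of size at most $\kappa$, and put $E=E_{\mathfrak{b}}$. Let $C\subseteq U$ and $f\colon C\to E$. By AB5, $C=\sum_{J\in\mathfrak{b}}f^{-1}(E_J)$. This sum has at most $\kappa$ distinct terms. Choose one index $J$ for each of them, and let $J'\in\mathfrak{b}$ be the union of the chosen sets. Then $f$ lands in the injective object $E_{J'}$, so it extends to $U$. By Baer's criterion, $E$ is injective.

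Now enumerate $\mathfrak{b}=\{J_\alpha\mid\alpha<\delta\}$. For $\alpha\leq\delta$, let $\mathfrak{a}_\alpha$ be the ideal generated by the finite sets and the $J_\beta$ with $\beta<\alpha$. The $E_{\mathfrak{a}_\alpha}$ form a continuous chain ending at $E$, and $E_{\mathfrak{a}_0}\cong\bigoplus E_i$ by AB5. Since $E_{\mathfrak{a}_{\alpha+1}}=E_{\mathfrak{a}_\alpha}+E_{J_\alpha}$, AB5 also gives
\[E_{\mathfrak{a}_{\alpha+1}}/E_{\mathfrak{a}_\alpha}\;\cong\;E_{J_\alpha}/(E_{J_\alpha}\cap E_{\mathfrak{a}_\alpha})\;=\;E_{J_\alpha}\Big/\sum_{J\in\mathfrak{a}_\alpha}E_{J_\alpha\cap J}.\]
This is a reduced product of $(E_i)_{i\in J_\alpha}$.
\end{proof}

\section{Completeness and Gorenstein injective envelopes}\label{sec-main}

From now on $\cB=\cS^\perp$ for a set $\cS$, and $\cW=\leftperp{\GI}$. As $\exI$ is closed under shifts, \eqref{eq-WX} shows that
\[\cW=\bigcap_{X\in\exI}\cW_X.\]
So $\cW$ contains $\cB$, and with it all injectives. By Lemma~\ref{lemma-limits} it is thick and closed under coproducts and direct limits.

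\begin{theorem}\label{them-main}
The pair $(\cW,\GI)$ is a complete cotorsion pair if and only if $\cW$ contains a set of generators. It is then an injective cotorsion pair cogenerated by a set.
\end{theorem}

\begin{proof}
The left class of any complete cotorsion pair contains a generator. Conversely, let $U\in\cW$ be the coproduct of a set of generators in $\cW$. Choose $\kappa$ as in Section~\ref{sec-bounded} and $\cB_0$ as in Corollary~\ref{cor-test}. Let $\cT$ be the closure of $\cB_0\cup\{U\}$, up to isomorphism, under the following operations:
\begin{itemize}
\item[(a)] passing from $T$ to its syzygies;
\item[(b)] passing from $T$ to $E(T)/T$;
\item[(c)] passing from $(T_j)_{j\in J}$, with $|J|\leq\kappa$, to the reduced products of $(E(T_j))_{j\in J}$.
\end{itemize}
Each operation has at most $\kappa$ inputs and a set of outputs. So the closure is reached after $\kappa^+$ rounds, and we may take $\cT$ to be a set. All three operations preserve $\cW$. For (c), note that a reduced product of injectives is the quotient of an injective by a directed union of injectives. Hence $\cT\subseteq\cW$, and so $\GI\subseteq\cT^\perp$.

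For the opposite inclusion, let $N\in\cT^\perp$ and let $(f_i\colon T_i\to N)_{i\in I}$ list all maps from objects of $\cT$ to $N$. By (b), each $f_i$ extends to $E_i:=E(T_i)$. Together these extensions give a map $\bigoplus E_i\to N$. Take the sequence of Proposition~\ref{prop-bounded} for this family. By (c) and Eklof's lemma, $\Ext^1(Q,N)=0$. So our map extends to
\[p\colon E\to N,\qquad E\text{ injective}.\]
By construction $\Hom(T,p)$ is surjective for all $T\in\cT$. Taking $T=U$ shows that $p$ is epic, and then $\Ext^1(T,\Ker p)\cong\Coker\Hom(T,p)=0$ for all $T\in\cT$.

In view of (a), Lemma~\ref{lemma-splice} now gives $N=Z_0X$ for an exact complex of injectives $X$ with $\cT\subseteq\cW_X$. Since $\cB_0\subseteq\cT$, Corollary~\ref{cor-test} and Lemma~\ref{lemma-limits} give $\cB\subseteq\cW_X$. That is, $X\in\exI$. We have proved
\[\GI=\cT^\perp.\]
So $(\cW,\GI)$ is a cotorsion pair cogenerated by $\cT$, and it is complete by Proposition~\ref{prop-small}. Injectives belong to both classes. If $N=Z_0X$ with $X\in\exI$ belongs to $\cW$, then $0\to Z_1X\to X_1\to N\to0$ splits, so $N$ is injective. As $\cW$ is thick, the cotorsion pair is injective.
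\end{proof}

\subsection{Envelopes and covers}
The next proposition finishes part (1) of the theorem in the introduction. Its proof uses the classical fact that endomorphisms of an injective with essential kernel lie in the Jacobson radical. It is in the spirit of the construction of minimal complexes of injectives in~\cite[App.~B]{krause-stable}.

\begin{proposition}\label{prop-perfect}
Every injective cotorsion pair $(\cV,\cF)$ in $\cG$ is perfect.
\end{proposition}

\begin{proof}
We begin with two observations.

(i) \emph{Let $a\colon A\to E$ and $b\colon E\to A$, with $E$ injective and $\Ker(ab)$ essential in $E$. Then $1-ba$ is invertible.} Indeed, $1-ab$ is the identity on $\Ker(ab)$. So it is monic, and its image is an essential summand of $E$, hence all of $E$. Then $1+b(1-ab)^{-1}a$ is inverse to $1-ba$.

(ii) \emph{Let $M\subseteq N\in\cF$. Then $N=N'\oplus E''$, where $E''$ is injective, $M\subseteq N'$, and there is an epimorphism $b\colon E'\to N'$ with $E'$ injective, $\Ker b\in\cF$, and $b^{-1}(M)$ essential in $E'$.} To see this, take a special precover $0\to K\to E\to N\to0$. Then $E\in\cV\cap\cF$ is injective. Write $E=E'\oplus E''$, where $E'$ is an injective envelope of the preimage of $M$. Since $K\subseteq E'$, we may take $N'=E'/K$.

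\emph{Envelopes.} Apply (ii) to a special preenvelope $M\subseteq N$. Then $M\subseteq N'$ is again a special preenvelope, since $N'$ and $N'/M$ are summands of $N$ and $N/M$. Let $f$ be an endomorphism of $N'$ under $M$. Then $1-f$ induces a map $N'/M\to N'$, which lifts along $b$ because $\Ext^1(N'/M,\Ker b)=0$. So $1-f=ba$ for some $a\colon N'\to E'$ vanishing on $M$. Now $ab$ vanishes on $b^{-1}(M)$, so $f=1-ba$ is invertible by (i).

\emph{Covers.} Take a special precover $0\to N\to V\to M\to0$ and apply (ii) to $0\subseteq N$. The object $V'=V/E''$ is a summand of $V$, so $0\to N'\to V'\to M\to0$ is again a special precover. Let $f$ be an endomorphism of $V'$ over $M$. Then $1-f$ lands in $N'$, and it lifts along $b$ because $\Ext^1(V',\Ker b)=0$. Viewing $b$ as a map into $V'$, we get $1-f=ba$. Now $ab$ vanishes on the essential subobject $\Ker b$, so $f$ is invertible by (i).
\end{proof}

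\section{The model structure and the Quillen equivalence}\label{sec-model}

It remains to deduce parts (2)--(4). We use the following general results.

\begin{itemize}
\item[(M1)] By Hovey's correspondence~\cite[Thm.~2.2]{hovey-cotorsion}, injective cotorsion pairs $(\cV,\cF)$ are the same as injective model structures $(All,\cV,\cF)$. The cofibrations are the monomorphisms, and the trivial ones are those with cokernel in $\cV$. The fibrations are the epimorphisms with kernel in $\cF$, and the trivial ones are those with injective kernel.
\item[(M2)] The homotopy category of such a structure is triangulated. The localization $\gamma$ sends short exact sequences to exact triangles, preserves coproducts, and has kernel $\cV$. For $N\in\cF$, the group $\Ho(M,N)$ is $\Hom(M,N)$ modulo the maps that factor through an injective. See~\cite{gillespie-book}, especially \S6.7 and \S\S8.1--8.2.
\item[(M3)] A triangulated category with coproducts is well generated if it has a set of objects $\class{P}$ with the following three properties~\cite[Thm.~A]{krause-well}. First, an object receiving only zero maps from $\class{P}$ is zero. Second, for some fixed $\lambda$, each map from an object of $\class{P}$ to a coproduct factors through a subcoproduct with fewer than $\lambda$ terms. Third, the class of maps $g$ such that $\Hom(P,g)$ is surjective for all $P\in\class{P}$ is closed under coproducts.
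\item[(M4)] Suppose all objects in the domain of a left Quillen functor are cofibrant. Then the functor preserves weak equivalences. It is a Quillen equivalence if it also reflects them and the counit is a weak equivalence at every fibrant object~\cite[Lemma~1.1.12 and Cor.~1.3.16]{hovey-book}.
\end{itemize}

The next lemma is also known (see~\cite[\S6]{hovey-cotorsion} and~\cite[Cor.~12.24]{gillespie-book}), but it is quickly derived from Section~\ref{sec-small}.

\begin{lemma}\label{lemma-well}
Let $(\cV,\cT^\perp)$ be an injective cotorsion pair in a Grothendieck category, where $\cT$ is a set. Then its model structure is cofibrantly generated and its homotopy category is well generated.
\end{lemma}

\begin{proof}
Choose a generator $U\in\cV$. The map $0\to U$ and the monomorphisms in the presentations of objects of $\cT$ are trivial cofibrations. A map with the right lifting property against them is epic, and its kernel is in $\cT^\perp$ by Lemma~\ref{lemma-syzygy}. So they generate the trivial cofibrations. Replacing $\cT$ by $\{U/C\mid C\subseteq U\}$, whose right orthogonal is the class of injectives, gives generating cofibrations.

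Apply Proposition~\ref{prop-small} to $\cT$, with $\lambda$ so large that $\class{P}=\class{P}_\lambda$ represents all subobjects of $U$. We verify (M3). If $N$ is fibrant and $\Ho(P,N)=0$ for all $P\in\class{P}$, then each map from a subobject of $U$ to $N$ factors through an injective, and so extends to $U$. Thus $N$ is injective and $\gamma N=0$.

Next let $P\in\class{P}$ and let $M=\varinjlim M_d$ be a $\lambda$-direct limit. Since $R$ is a fibrant replacement functor, any element of $\Ho(P,M)$ is represented by a map $P\to RM=\varinjlim RM_d$. It therefore factors through some $\gamma(M_d\to M)$. A coproduct $\bigoplus M_i$ is the $\lambda$-direct limit of its subcoproducts with fewer than $\lambda$ terms, so the second property follows. For the third, write each $M_i$ as a $\lambda$-direct limit of objects of $\class{P}$ over a poset $D_i$. Then $\bigoplus M_i$ is a $\lambda$-direct limit, over $\prod D_i$, of objects $\bigoplus P_i$ with $P_i\in\class{P}$. So each element of $\Ho(P,\bigoplus M_i)$ factors through a coproduct of maps $P_i\to M_i$. If these lift along morphisms $g_i\colon L_i\to M_i$ of the homotopy category, then the given element lifts along $\bigoplus g_i$.
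\end{proof}

For the rest of the section, assume that $\cW$ contains a set of generators $\class{U}$, and let $U$ and $\cT$ be as in the proof of Theorem~\ref{them-main}.

\begin{proof}[Proof of parts (2) and (3)]
Theorem~\ref{them-main}, (M1) and Lemma~\ref{lemma-well} give the cofibrantly generated model structure $\mathfrak{M}$ and show that $\Ho(\mathfrak{M})$ is well generated. The kernel of $\gamma$ is $\cW$, which contains $\class{U}$ and $\cB$ and is closed under direct limits.

Let $(\cV,\cF)$ be an injective cotorsion pair with $\cB\subseteq\cV$. Then $\cV$ is closed under syzygies formed with a generator in $\cV$. Moreover, the middle term of a special precover of any $N\in\cF$ lies in $\cV\cap\cF$ and so is injective. Lemma~\ref{lemma-splice}, applied to $\cV$, shows that $\cF\subseteq\GI$. Taking left orthogonals gives $\cW\subseteq\cV$.
\end{proof}

\subsection{The Quillen equivalence}
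Here we follow the method of~\cite[\S\S4--5]{BGH} and~\cite[Thm.~3.3 and Lemma~6.1]{EG}. Recall that $\Ch$ is a Grothendieck category with generator $\bigoplus_nD^n(U)$, and that its injective objects are the contractible complexes of injectives. Exact adjoint functors give $\Ext^1(D^n(M),X)\cong\Ext^1(M,X_n)$. If $X$ is a complex of injectives, then every extension of a complex $Y$ by $X$ splits degreewise, so $\Ext^1(Y,X)\cong H_{-1}\Hom^\bullet(Y,X)$, where $\Hom^\bullet$ is the total hom complex.

\begin{proof}[Proof of part (4)]
By these formulas and Baer's criterion, the right orthogonal of the set
\[\{D^n(U/C)\mid C\subseteq U,\ n\in\mathbb{Z}\}\cup\{S^n(T)\mid T\in\cT,\ n\in\mathbb{Z}\}\]
consists of the complexes of injectives $X$ with $\Hom(T,X)$ exact for all $T\in\cT$. Such an $X$ is exact because $U\in\cT$, and it then lies in $\exI$ because $\cB_0\subseteq\cT$. As $\cT\subseteq\cW$, the right orthogonal is exactly $\exI$.

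The class $\widetilde{\cW}:=\leftperp{\exI}$ consists of the complexes $Y$ with $\Hom^\bullet(Y,X)$ exact for all $X\in\exI$. So it is thick, it contains all contractible complexes, and it meets $\exI$ in the contractible complexes of injectives. In particular it contains the generator. By Proposition~\ref{prop-small}, (M1) and Lemma~\ref{lemma-well}, $(All,\widetilde{\cW},\exI)$ is a cofibrantly generated injective model structure. We also see that
\begin{equation}\label{eq-sphere}\tag{$\ddagger$}
S^n(M)\in\widetilde{\cW}\iff M\in\cW.
\end{equation}
Hence the exact functor $S^0$, whose right adjoint is $Z_0$, is left Quillen.

We check the conditions of (M4). Suppose $S^0(f)$ is a weak equivalence. Write $f=pi$ with $i$ monic and $p$ a trivial fibration. Then $S^0(p)$ is a weak equivalence, so $S^0(i)$ is a trivial cofibration. By~\eqref{eq-sphere}, so is $i$. Thus $f$ is a weak equivalence.

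Finally, let $X\in\exI$. The counit $S^0(Z_0X)\to X$ is monic, and its cokernel is the direct sum of the complexes
\[\cdots\to X_2\to X_1\to0\qquad\text{and}\qquad0\to X_0/Z_0X\to X_{-1}\to X_{-2}\to\cdots.\]
The first is filtered by the spheres $S^n(X_n)$ for $n\geq1$, which are in $\widetilde{\cW}$ by~\eqref{eq-sphere}. The second is filtered by the contractible complexes $D^n(Z_{n-1}X)$ for $n\leq0$. By Eklof's lemma the cokernel is in $\widetilde{\cW}$, so the counit is a weak equivalence.
\end{proof}

\section{Application to generators of finite projective dimension}

We close with the last assertion of the theorem. As in~\cite{EG}, an object $A$ has \emph{finite projective dimension} if, for each $N$, the groups $\Ext^i(A,N)$ vanish for all large $i$.

\begin{corollary}
Suppose $\cG$ has a set of generators of finite projective dimension, and let $\cB=\cS^\perp$ for any set $\cS$. Then $(\leftperp{\GI},\GI)$ is a perfect cotorsion pair, and (1)--(4) hold.
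\end{corollary}

\begin{proof}
Let $A$ have finite projective dimension and let $X\in\exI$. Taking $N=\bigoplus_mZ_mX$, we find $j\geq0$ with $\Ext^{1+j}(A,Z_mX)=0$ for all $m$. Dimension shifting gives $\Ext^1(A,Z_0X)\cong\Ext^{1+j}(A,Z_jX)=0$. So the given generators are $\cB$-Tate trivial.
\end{proof}

For a generator $U$ and $\cS=\{U/C\mid C\subseteq U\}$, the class $\cB$ consists of the injective objects, and we obtain ordinary Gorenstein injective envelopes. Other choices of $\cG$ and $\cS$, including quasi-coherent sheaves and Ding injective objects, are discussed in~\cite[\S7]{EG}.

\end{document}
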